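\documentclass[a4paper,11pt]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\mathop{}\!\mathrm{d}}
\newcommand{\norm}[1]{\left\lVert #1 \right\rVert}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\spt}{spt}
\DeclareMathOperator{\dive}{div}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Entropy of uniformly quasiregular maps]{A short proof of the entropy formula for uniformly quasiregular maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f$ be a non-constant uniformly quasiregular self-map of a closed, connected, oriented Riemannian manifold of dimension at least $2$. We give a short proof that the topological entropy of $f$ equals $\log\deg f$. Kangasniemi, Okuyama, Pankka, and Sahlsten obtained this formula on manifolds other than rational cohomology spheres. Our argument needs no cohomological hypothesis, and it uses neither invariant measures nor currents.
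\end{abstract}

\maketitle

\section{Introduction}

How much of the topological entropy $h(f)$ of a self-map $f$ of a closed manifold is forced by topology? Shub's entropy conjecture \cite{Shub} proposes the lower bound $\log s(f_*)$, where $s(f_*)$ is the spectral radius of $f$ on real homology. Yomdin \cite{Yomdin} established this bound for $C^\infty$ maps, and Misiurewicz and Przytycki \cite{MP} proved the weaker bound $\log|\deg f|$ for $C^1$ maps. Upper bounds for holomorphic and quasiregular maps go back to Gromov \cite{Gromov}. This article concerns uniformly quasiregular maps, which need not be $C^1$.

Throughout, $M$ is a closed, connected, oriented Riemannian manifold of dimension $n\ge2$. Given $K\ge1$, a continuous map $f\colon M\to M$ of Sobolev class $W^{1,n}$ is \emph{$K$-quasiregular} if
\[
|Df|^n\le KJ_f\quad\text{almost everywhere},
\]
where $|Df|$ is the operator norm and $J_f=\det Df$. It is \emph{uniformly $K$-quasiregular} if every iterate $f^k$ is $K$-quasiregular. We prove the following theorem.

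\begin{thm}\label{thm:main}
Every non-constant uniformly quasiregular map $f\colon M\to M$ satisfies
\[
h(f)=\log\deg f.
\]
\end{thm}

When $\deg f\ge2$ and $M$ is not a rational cohomology sphere, this is the main theorem of Kangasniemi, Okuyama, Pankka, and Sahlsten \cite[Theorem 1.1]{KOPS}. They leave the lower bound on rational cohomology spheres as an open question, which Theorem \ref{thm:main} answers. For expanding maps, see also Ha\"issinsky and Pilgrim \cite{HP}. Since $s(f_*)=\deg f$ by \cite{KP}, Shub's inequality holds with equality for all maps in Theorem \ref{thm:main}.

The lower bound in \cite{KOPS} comes from the measure-theoretic entropy of the equilibrium measure $\mu_f$ of Okuyama and Pankka \cite{OP}. It depends on Kangasniemi's theorem \cite{Kangasniemi} that $\mu_f$ is absolutely continuous, and this is where the cohomological hypothesis enters. The upper bound in \cite{KOPS} carries out Gromov's isoperimetric argument by slicing Federer--Fleming currents. We need none of these results. Our analytic tools are the degree formula, integration by parts, and the H\"older continuity of quasiregular maps.

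We show that a non-constant uniformly $K$-quasiregular map satisfies
\begin{equation}\label{eq:bounded}
|h(f)-\log\deg f|\le C(n,K).
\end{equation}
Passing to $f^m$ multiplies the left side by $m$ and leaves the right side unchanged, so the theorem follows.

For the lower bound in \eqref{eq:bounded}, we build a cut-off function for a Bowen ball, one iterate at a time. By a logarithmic Caccioppoli inequality, each step multiplies its $n$-energy by at most a constant depending only on $n$ and $K$. This energy controls the integral of $J_{f^k}$ over the ball, so many Bowen balls are needed to cover $M$. For the upper bound, H\"older continuity puts a round ball of controlled radius inside each Bowen ball. The capacity of a ring then forces the iterates to have a definite amount of energy on the Bowen ball, so few such balls can be disjoint.

Several of the ideas are borrowed. Bounding the volume of the image of a Bowen ball, and removing a universal constant by passing to an iterate, is Yomdin's strategy \cite{Yomdin}. Dividing a total volume by a lower bound for the volume of each Bowen ball is Gromov's \cite{Gromov}. Cut-off functions for Bowen balls are used in holomorphic dynamics; see De Th\'elin, Gauthier, and Vigny \cite[Section 2.1]{DGV}. Lemma \ref{lem:cacc} is a variant of standard logarithmic estimates, for which see \cite[Chapter 3]{HKM} and \cite{OZ}. To our knowledge, the new points are the recursion \eqref{eq:recursion}, which replaces Yomdin's reparametrizations, and the use of ring capacity in place of Gromov's isoperimetric argument.

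The same estimates extend \cite[Corollary 1.2]{KOPS} to all $M$.

\begin{cor}\label{cor:mme}
If $f\colon M\to M$ is uniformly quasiregular and $\deg f\ge2$, then $\mu_f$ is a measure of maximal entropy for $f$.
\end{cor}

\subsection*{Organization of the article}
Sections \ref{sec:qr} and \ref{sec:entropy} fix notation and recall standard facts. The two halves of \eqref{eq:bounded} are proved in Sections \ref{sec:lower} and \ref{sec:upper}, and the latter ends with the proof of Theorem \ref{thm:main}. Section \ref{sec:mme}, which is not needed for the theorem, contains the proof of Corollary \ref{cor:mme}.

\section{Preliminaries on quasiregular maps}\label{sec:qr}

\subsection{Conventions}
We write $d$ for the distance on $M$, $B(p,r)$ for open balls, and $\norm{\cdot}_n$ for the norm of $L^n(M)$. Multiplying the metric by a constant does not affect distortion, degree, or entropy. We may therefore assume that, at every $p\in M$, normal coordinates give an orientation-preserving diffeomorphism $\varphi_p$ from $B(p,1)$ onto the unit ball of $\R^n$ with
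\[
|D\varphi_p|\le2,\qquad |D\varphi_p^{-1}|\le2,\qquad |\varphi_p(y)|=d(y,p).
\]

By a \emph{test function} we mean a non-negative continuous function in $W^{1,n}(M)$. Products, maxima, minima, and non-negative piecewise $C^1$ functions of test functions are again test functions, and the usual rules of differentiation apply. If $g\colon M\to M$ is quasiregular, then $d(g(\cdot),p)$ is a test function whose gradient has length at most $|Dg|$ almost everywhere.

\subsection{Two integral formulas}
A quasiregular map $g\colon M\to M$ satisfies the degree formula
\begin{equation}\label{eq:degree}
\int_M J_g=(\deg g)\vol(M).
\end{equation}
In particular, $\deg g\ge1$ if $g$ is non-constant.

Next, let $U\subset M$ be open, $G\colon U\to\R^n$ a continuous map in $W^{1,n}_{\mathrm{loc}}$, $X$ a $C^1$ vector field on $\R^n$, and $u$ a test function with $\spt u\subset U$. Then
\begin{equation}\label{eq:parts}
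\int_U u^n\,(\dive X)(G)\,J_G\le n\int_U u^{n-1}|\nabla u|\,|X(G)|\,|DG|^{n-1}.
\end{equation}
Indeed, put $\omega=\iota_X(\dd y_1\wedge\dots\wedge\dd y_n)$. The left side is $\int u^nG^*\dd\omega$, which by Stokes' theorem equals $-\int\dd(u^n)\wedge G^*\omega$.

Both formulas are classical for smooth $g$ and $G$. They pass to continuous $W^{1,n}$ maps because these are limits of smooth maps, locally uniformly and in $W^{1,n}_{\mathrm{loc}}$.

\subsection{H\"older continuity}
A continuous $W^{1,n}_{\mathrm{loc}}$ map $G$ from a domain of $\R^n$ to $\R^n$ with $|DG|^n\le KJ_G$ is locally H\"older continuous with exponent $1/K$; see \cite[Theorem III.1.11]{Rickman}. Using charts with bilipschitz constants close to $1$, we see that a $K$-quasiregular map $f\colon M\to M$ is H\"older continuous with every exponent less than $1/K$. Lowering the exponent absorbs the H\"older constant at short distances. Hence, for each $\alpha\in(0,1/K)$, there is $\eps_0\in(0,1/2)$ such that
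\begin{equation}\label{eq:holder}
d(f(y),f(z))\le d(y,z)^\alpha\quad\text{whenever }d(y,z)\le\eps_0.
\end{equation}

\section{Preliminaries on entropy}\label{sec:entropy}

For a continuous map $f\colon M\to M$ and $k\ge1$, the Bowen metric and the Bowen balls are
\[
d_k(x,y)=\max_{0\le j<k}d(f^j(x),f^j(y)),\qquad B_k(x,\eps)=\{y: d_k(x,y)<\eps\}.
\]
Let $N_k(\eps)$ be the largest cardinality of a set whose points have mutual $d_k$-distances at least $\eps$. The Bowen balls of radius $\eps$ centered in such a largest set cover $M$, and those of radius $\eps/2$ are disjoint. The topological entropy is the monotone limit
\[
h(f)=\lim_{\eps\to0}\limsup_{k\to\infty}\frac1k\log N_k(\eps),
\]
and $h(f^m)=m\,h(f)$ for $m\ge1$; see \cite[Chapter 7]{Walters}.

\section{Proof of the lower bound}\label{sec:lower}

The goal of this section is the following estimate. We set
\[
A=4^nnK\quad\text{and}\quad\Lambda=(1+4A)^n;
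\]
these constants depend only on $n$ and $K$.

\begin{prop}\label{prop:lower}
Let $f\colon M\to M$ be non-constant and uniformly $K$-quasiregular. Then there are $\delta>0$ and $C>0$ such that
\begin{equation}\label{eq:volume}
\int_{B_k(x,\delta)}J_{f^k}\le C\Lambda^k\quad\text{for all }x\in M\text{ and }k\ge1.
\end{equation}
Consequently, $h(f)\ge\log\deg f-\log\Lambda$.
\end{prop}

We first prove a Caccioppoli inequality for a single map.

\begin{lemma}\label{lem:cacc}
Let $g\colon M\to M$ be $K$-quasiregular, $p\in M$, and $0<\delta\le1/6$. If $u$ is a test function with $g(\spt u)\subset B(p,1)$, then
\[
\norm{\frac{u\,|Dg|}{\delta+d(g,p)}}_n\le A\log(1/\delta)\norm{\nabla u}_n.
\]
\end{lemma}

\begin{proof}
Consider the $C^1$ vector field
\[
X(y)=\frac{\ell(y)\,y}{(\delta+|y|)^n},\qquad\text{where }\ell(y)=1+\log\frac{\delta+|y|}{\delta}.
\]
For $|y|\le1$ we have $1\le\ell(y)\le\log(2e/\delta)\le2\log(1/\delta)$, and therefore
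\[
\dive X(y)=\frac{n\delta\ell(y)+|y|}{(\delta+|y|)^{n+1}}\ge\frac1{(\delta+|y|)^n},
\qquad
|X(y)|\le\frac{2\log(1/\delta)}{(\delta+|y|)^{n-1}}.
\]
On $U=g^{-1}B(p,1)$, let $G=\varphi_p\circ g$. Then $|G|=d(g,p)$, $|DG|\le2|Dg|$, and $|Dg|^n\le2^nKJ_G$. Denote by $I$ the left side of the claimed inequality, which is finite. By \eqref{eq:parts} and H\"older's inequality,
\begin{align*}
I^n&\le2^nK\int_Uu^n\,(\dive X)(G)\,J_G\\
&\le4^nnK\log(1/\delta)\int_U|\nabla u|\left(\frac{u\,|Dg|}{\delta+|G|}\right)^{n-1}
\le A\log(1/\delta)\norm{\nabla u}_nI^{n-1}.\qedhere
\end{align*}
\end{proof}

The factor $\log(1/\delta)$ is cancelled by using a logarithmic cut-off. This is why $\Lambda$ does not depend on the modulus of continuity of $f$.

\begin{proof}[Proof of Proposition \ref{prop:lower}]
Choose $\eps\in(0,1/3)$ so that $d(y,z)\le\eps$ implies $d(f(y),f(z))<1$, and put $\delta=\eps^2$. Let $\psi\colon[0,\infty)\to[0,1]$ be equal to $1$ on $[0,\delta]$, to $\log(\eps/t)/\log(1/\eps)$ for $t\in[\delta,\eps]$, and to $0$ on $[\eps,\infty)$. Away from the two corners,
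\begin{equation}\label{eq:psi}
|\psi'(t)|\le\frac{4}{(\delta+t)\log(1/\delta)}.
\end{equation}
Fix $x\in M$ and define the test functions
\[
r_j=d(f^j(\cdot),f^j(x)),\qquad u_k=\prod_{j=0}^{k-1}\psi(r_j)\quad(k\ge1).
\]
On $\spt u_k$ we have $r_{k-1}\le\eps$, and hence $r_k<1$. Thus Lemma \ref{lem:cacc} applies with $g=f^k$ and $p=f^k(x)$, and gives
\begin{equation}\label{eq:step}
\norm{\frac{u_k|Df^k|}{\delta+r_k}}_n\le A\log(1/\delta)\norm{\nabla u_k}_n.
\end{equation}
Since $u_{k+1}=u_k\psi(r_k)$ and $|\nabla r_k|\le|Df^k|$, the product rule, \eqref{eq:psi}, and \eqref{eq:step} yield
\begin{equation}\label{eq:recursion}
\norm{\nabla u_{k+1}}_n\le\norm{\nabla u_k}_n+\frac4{\log(1/\delta)}\norm{\frac{u_k|Df^k|}{\delta+r_k}}_n\le(1+4A)\norm{\nabla u_k}_n.
\end{equation}
Moreover, $|\nabla u_1|\le\sup|\psi'|$. Hence $\norm{\nabla u_k}_n^n\le C_1\Lambda^k$, where $C_1$ is independent of $x$ and $k$.

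On $B_k(x,\delta)$ we have $u_k=1$ and $\delta+r_k\le2$. Using \eqref{eq:step} once more, we obtain
\[
\int_{B_k(x,\delta)}J_{f^k}\le\int_{B_k(x,\delta)}|Df^k|^n\le\bigl(2A\log(1/\delta)\bigr)^nC_1\Lambda^k,
\]
which is \eqref{eq:volume}. Finally, $M$ is covered by $N_k(\delta)$ Bowen balls of radius $\delta$, and $J_{f^k}\ge0$. By \eqref{eq:degree},
\[
(\deg f)^k\vol(M)=\int_MJ_{f^k}\le N_k(\delta)\,C\Lambda^k,
\]
and the entropy bound follows.
\end{proof}

\section{The upper bound and the proof of Theorem \ref{thm:main}}\label{sec:upper}

\begin{prop}\label{prop:upper}
Let $f\colon M\to M$ be non-constant and uniformly $K$-quasiregular. Then
\[
h(f)\le\log\deg f+(n-1)\log K.
\]
\end{prop}

\begin{proof}
Let $\alpha\in(0,1/K)$, let $\eps_0$ be as in \eqref{eq:holder}, and let $0<\eps\le\eps_0$. Given $x\in M$ and $k\ge1$, put
\[
r=\eps^{\alpha^{-k}},\qquad w=\min\{d_k(x,\cdot),2\eps\}.
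\]
If $d(x,y)\le r$, then \eqref{eq:holder} and induction give $d(f^j(x),f^j(y))\le\eps^{\alpha^{j-k}}\le\eps$ for $0\le j<k$. Thus the test function $w$ is at most $\eps$ on the sphere of radius $r$ about $x$. It equals $2\eps$ on the sphere of radius $2\eps$, since $d_k\ge d$.

Use polar coordinates $(t,\theta)$ in the chart $\varphi_x$. For almost every $\theta$, the function $w$ is absolutely continuous in $t\in[r,2\eps]$, and H\"older's inequality gives
\[
\eps^n\le\left(\int_r^{2\eps}|\nabla w|\dd t\right)^n\le\left(\log\frac1r\right)^{n-1}\int_r^{2\eps}|\nabla w|^nt^{n-1}\dd t.
\]
We integrate over $\theta$ and substitute $\log(1/r)=\alpha^{-k}\log(1/\eps)$. Almost everywhere, $|\nabla w|\le\max_{j<k}|Df^j|$, and $\nabla w=0$ outside $B_k(x,2\eps)$. Therefore
\[
c\,\alpha^{(n-1)k}\le\int_M|\nabla w|^n\le\int_{B_k(x,2\eps)}\sum_{j=0}^{k-1}|Df^j|^n,
\]
where $c>0$ depends only on $n$ and $\eps$. Summing over $N_k(4\eps)$ disjoint Bowen balls of radius $2\eps$ and using \eqref{eq:degree}, we get
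\begin{equation}\label{eq:count}
N_k(4\eps)\,c\,\alpha^{(n-1)k}\le\sum_{j=0}^{k-1}\int_M|Df^j|^n\le kK(\deg f)^k\vol(M).
\end{equation}
Hence $h(f)\le\log\deg f+(n-1)\log(1/\alpha)$. Now let $\alpha\to1/K$.
\end{proof}

\begin{rem}
If $f$ is non-constant and merely $K$-quasiregular, then $f^j$ is $K^j$-quasiregular, and \eqref{eq:count} holds with $K^k$ in place of $K$. This recovers Gromov's inequality $h(f)\le\log\deg f+n\log K$; see \cite[(5.0)]{Gromov} and \cite{KOPS}.
\end{rem}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Suppose that $f$ is uniformly $K$-quasiregular. For each $m\ge1$, the map $f^m$ is also uniformly $K$-quasiregular. It has degree $(\deg f)^m\ge1$ and entropy $m\,h(f)$. Propositions \ref{prop:lower} and \ref{prop:upper}, applied to $f^m$, give
\[
-\log\Lambda\le m\bigl(h(f)-\log\deg f\bigr)\le(n-1)\log K.
\]
The two bounds are independent of $m$, so $h(f)=\log\deg f$.
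\end{proof}

\section{The equilibrium measure: Proof of Corollary \ref{cor:mme}}\label{sec:mme}

Let $f$ be uniformly $K$-quasiregular with $\deg f\ge2$. By \cite{OP}, the probability measures
\[
\nu_k=\frac{J_{f^k}\vol}{(\deg f)^k\vol(M)}
\]
converge weakly, and $\mu_f$ is their limit. In particular, $\mu_{f^m}=\mu_f$ for all $m\ge1$. We insert \eqref{eq:volume} into Misiurewicz's proof of the variational principle.

\begin{proof}[Proof of Corollary \ref{cor:mme}]
The chain rule and the change of variables formula for quasiregular maps show that the image measure $f_*\nu_k$ is $\nu_{k-1}$. Hence $\mu_f$ is invariant, and the averages $\bar\nu_k=\frac1k\sum_{j=0}^{k-1}(f^j)_*\nu_k$ converge weakly to $\mu_f$.

Take $\delta$ from Proposition \ref{prop:lower}. Let $\xi$ be a finite Borel partition of $M$ into sets of diameter less than $\delta$ with $\mu_f$-null boundaries, and put $\xi_k=\bigvee_{j=0}^{k-1}f^{-j}\xi$. Each element of $\xi_k$ lies in some $B_k(x,\delta)$. By \eqref{eq:volume}, the Shannon entropy of $\xi_k$ thus satisfies
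\[
H_{\nu_k}(\xi_k)\ge k(\log\deg f-\log\Lambda)-C',
\]
with $C'$ independent of $k$. For $1\le q<k$, subadditivity and concavity give
\[
\frac1kH_{\nu_k}(\xi_k)\le\frac1qH_{\bar\nu_k}(\xi_q)+\frac{2q}k\log\#\xi;
\]
see the proof of \cite[Theorem 8.6]{Walters}. The elements of $\xi_q$ have $\mu_f$-null boundaries, so letting $k\to\infty$ and then $q\to\infty$ yields $h_{\mu_f}(f)\ge\log\deg f-\log\Lambda$.

Applying this to $f^m$, dividing by $m$, and letting $m\to\infty$, we obtain $h_{\mu_f}(f)\ge\log\deg f=h(f)$. The reverse inequality is part of the variational principle.
\end{proof}

\begin{thebibliography}{99}

\bibitem{DGV}
H.~De Th\'elin, T.~Gauthier, and G.~Vigny.
The bifurcation measure has maximal entropy.
arXiv:1805.11508.

\bibitem{Gromov}
M.~Gromov.
On the entropy of holomorphic maps.
\emph{Enseign. Math. (2)}, 49:217--235, 2003.

\bibitem{HP}
P.~Ha\"issinsky and K.~Pilgrim.
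Coarse expanding conformal dynamics.
\emph{Ast\'erisque}, 325, 2009.

\bibitem{HKM}
J.~Heinonen, T.~Kilpel\"ainen, and O.~Martio.
\emph{Nonlinear potential theory of degenerate elliptic equations}.
Dover, Mineola, NY, 2006.

\bibitem{Kangasniemi}
I.~Kangasniemi.
Sharp cohomological bound for uniformly quasiregularly elliptic manifolds.
\emph{Amer. J. Math.}, 143, 2021.

\bibitem{KOPS}
I.~Kangasniemi, Y.~Okuyama, P.~Pankka, and T.~Sahlsten.
Entropy in uniformly quasiregular dynamics.
\emph{Ergodic Theory Dynam. Systems}, 41, 2021. arXiv:1903.10183.

\bibitem{KP}
I.~Kangasniemi and P.~Pankka.
Uniform cohomological expansion of uniformly quasiregular mappings.
\emph{Proc. London Math. Soc.}, 118:701--728, 2019.

\bibitem{MP}
M.~Misiurewicz and F.~Przytycki.
Topological entropy and degree of smooth mappings.
\emph{Bull. Acad. Polon. Sci. S\'er. Sci. Math. Astronom. Phys.}, 25:573--574, 1977.

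\bibitem{OP}
Y.~Okuyama and P.~Pankka.
Equilibrium measures for uniformly quasiregular dynamics.
\emph{J. Lond. Math. Soc. (2)}, 89:524--538, 2014.

\bibitem{OZ}
J.~Onninen and X.~Zhong.
Mappings of finite distortion: a new proof for discreteness and openness.
\emph{Proc. Roy. Soc. Edinburgh Sect. A}, 138:1097--1102, 2008.

\bibitem{Rickman}
S.~Rickman.
\emph{Quasiregular mappings}.
Springer, Berlin, 1993.

\bibitem{Shub}
M.~Shub.
Dynamical systems, filtrations and entropy.
\emph{Bull. Amer. Math. Soc.}, 80:27--41, 1974.

\bibitem{Walters}
P.~Walters.
\emph{An introduction to ergodic theory}.
Springer, New York, 1982.

\bibitem{Yomdin}
Y.~Yomdin.
Volume growth and entropy.
\emph{Israel J. Math.}, 57:285--300, 1987.

\end{thebibliography}

\end{document}
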